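# Interlevel Set Cohomology Categorifies Level Set Persistence in Any Number of Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a tame real-valued function, Bauer and Fluhr proved that *relative interlevel set cohomology (RISC)* is equivalent to the derived pushforward of the constant sheaf, and that its class in a Grothendieck group is the extended persistence diagram. We determine what becomes of these results for maps to $\mathbb R^n$, over any field. RISC determines the derived pushforward if and only if $n\le 2$. For $n=2$ we classify tame complexes of sheaves by an explicit class of three-parameter persistence modules, preserving interleaving distances up to a factor of $3$. For $n\ge 3$ we construct two maps on closed $3$-manifolds whose pushforwards differ, although the relative cohomology of the preimages of all pairs of open sets agrees naturally. Gluing interlevel sets along finite simplicial complexes repairs this failure: for every $n$, the Betti numbers of the glued spaces determine the pushforward. They also determine, and are determined by, its class in the Grothendieck group of an abelian Frobenius category, which we compute.

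## 1 Introduction

The level set persistence of a function $f\colon X\to\mathbb R$ over a field $\mathbb F$ can be recorded by extended persistence [CSEH09, CdSM09], by the derived pushforward $Rf_*\mathbb F_X$ [Cur14, KS18], or by *relative interlevel set cohomology (RISC)* [BBF21]. Bauer and Fluhr [BF22, Theorem 1.5] proved that RISC is an equivalence from tame complexes of sheaves on $\mathbb R$ to a category $\mathcal J$ of contravariant functors on a strip $\mathbb M$. These are the functors that are pointwise finite-dimensional (pfd), cohomological, sequentially continuous, and have support bounded above. They then identified extended persistence diagrams with classes in the Grothendieck group of the abelianization, and proposed looking for such invariants in several parameters. The survey [BBS26, Section 4] notes that a multiparameter theory of level set persistence has not been fully developed. We develop such a theory here.

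A *box* is a non-empty product of $n$ open intervals, bounded or not. An object $F$ of the bounded below derived category $D^+(\mathbb R^n)$ of $\mathbb F$-linear sheaves is *tame* if $H^k(U;F)$ is finite-dimensional for all boxes $U$ and all $k$. Tame complexes form a triangulated subcategory $D^+_t(\mathbb R^n)$. A continuous map $f\colon X\to\mathbb R^n$ is *tame* if $X$ is locally contractible and $Rf_*\mathbb F_X$ is tame. We assume no constructibility.

For a locally closed set $Z$, let $\mathbb F_Z$ be the constant sheaf on $Z$ extended by zero. If $U$ is an open set containing $Z$ as a closed subset, then
$$\operatorname{Hom}(\mathbb F_Z[-k],Rf_*\mathbb F_X)\cong H^k\big(f^{-1}(U),f^{-1}(U\setminus Z);\mathbb F\big).$$
Restriction maps and connecting homomorphisms are induced by morphisms between the objects $\mathbb F_Z[-k]$. We define the *RISC* of $F$ to be the restriction of $\operatorname{Hom}(-,F)$ to the full subcategory of all $\mathbb F_Z[-k]$ with $Z$ a product of $n$ intervals of arbitrary type. For $n=1$ this is the invariant of [BF22].

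**Theorem 1.1.** *RISC is a complete isomorphism invariant of tame complexes on $\mathbb R^n$ if and only if $n\le2$. For every $n\ge3$ and every field $\mathbb F$ there are closed $3$-manifolds $X,Y$ and tame maps $f\colon X\to\mathbb R^n$, $g\colon Y\to\mathbb R^n$ such that:*

1. *the functors $\operatorname{Hom}(-,Rf_*\mathbb F_X)$ and $\operatorname{Hom}(-,Rg_*\mathbb F_Y)$ are isomorphic on the full subcategory of all $\mathbb F_Z[-k]$, with $Z$ an arbitrary locally closed set;*
2. *$Rf_*\mathbb F_X\not\cong Rg_*\mathbb F_Y$.*

So from three parameters on, subsets of the target do not suffice as test objects. We enlarge the supply by gluing. A *labelled complex* is a finite simplicial complex $K$ with a box $U_\sigma$ for each simplex, such that $U_\sigma\supseteq U_{\sigma'}$ whenever $\sigma\subseteq\sigma'$. The *glued interlevel set* $X_K$ is built, in order of increasing dimension, by attaching $|\sigma|\times f^{-1}(U_\sigma)$ along $\partial|\sigma|\times f^{-1}(U_\sigma)$. For these spaces the dimensions of the cohomology groups are already enough.

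**Theorem 1.2.** *Let $f\colon X\to\mathbb R^n$ and $g\colon Y\to\mathbb R^n$ be tame, with $n$ and $\mathbb F$ arbitrary. Then $Rf_*\mathbb F_X\cong Rg_*\mathbb F_Y$ if and only if*
$$\dim H^k(X_K;\mathbb F)=\dim H^k(Y_K;\mathbb F)$$
*for all labelled complexes $K$ and all $k$.*

To categorify these numbers we need some notation. For a poset $Q$, let $D(Q)$ be the derived category of functors $Q^\circ\to\mathrm{Vect}_{\mathbb F}$. The *free* functor $\mathbb F\langle q\rangle$ equals $\mathbb F$ on the downset of $q$ and vanishes elsewhere. A *finite complex* is a bounded complex of finite sums of free functors. Finite complexes form a triangulated subcategory $\mathcal K(Q)$ of $D(Q)$.

An object $G$ of $D(Q)$ has *finite type* if all $H^kG$ are pfd and $H^kG=0$ for $k\ll0$. A linear functor $H\colon\mathcal K(Q)^\circ\to\mathrm{Vect}_{\mathbb F}$ is *cohomological* if it sends distinguished triangles to exact sequences. It is *bounded* if the functors $H^k\colon q\mapsto H(\mathbb F\langle q\rangle[-k])$ vanish for $k\ll0$.

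Let $\mathbb L$ be the set of non-empty downsets of $\mathbb R$, totally ordered by
$$(-\infty,a)\preceq(-\infty,a')\preceq\mathbb R\preceq(-\infty,b']\preceq(-\infty,b]\qquad(a\le a',\ b\le b').$$
This is the index set of extended persistence. A pfd functor $M$ on $(\mathbb L^n)^\circ$ is *continuous* if $M(\sup_i E_i)\to\varprojlim_i M(E_i)$ is bijective for each sequence $(E_i)$ that is increasing in one coordinate and constant in the others. For an unbounded sequence we read the left side as $0$.

Put $\mathcal K_n:=\mathcal K(\mathbb L^n)$. Let $\mathcal J_n$ be the category of pfd, bounded, cohomological functors $H$ on $\mathcal K_n$ for which all $H^k$ are continuous. Let $\mathrm{pres}(\mathcal J_n)$ be the category of cokernels of natural transformations in $\mathcal J_n$.

We identify $E\in\mathbb L^n$ with the product of its coordinates. For $E\preceq E'$ there is a morphism $\mathbb F_E\to\mathbb F_{E'}$ that is the identity on stalks over $E\cap E'$, and these morphisms form a functor. Replacing each $\mathbb F\langle E\rangle$ by $\mathbb F_E$ therefore turns a finite complex $C$ into a complex of sheaves $|C|$. We set
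$$h(F):=\operatorname{Hom}(|-|,F)\colon\mathcal K_n^\circ\to\mathrm{Vect}_{\mathbb F}.$$

We will see that $h(F)$ lies in $\mathcal J_n$ when $F$ is tame, and that every $H\in\mathcal J_n$ is a direct sum of indecomposables with unique finite multiplicities. The multiplicities form a function $\beta(H)$ on the set of isomorphism classes of indecomposables, which we call the *persistence diagram* of $H$. Let $\mathbb B_n$ be the monoid of these functions and $G(\mathbb B_n)$ the group of their differences.

**Theorem 1.3.** *The category $\mathrm{pres}(\mathcal J_n)$ is abelian and Frobenius, with projectives $\mathcal J_n$, and $h$ exhibits it as the abelianization of $D^+_t(\mathbb R^n)$. There is an isomorphism*
$$\chi\colon K_0(\mathrm{pres}(\mathcal J_n))\to G(\mathbb B_n)$$
*with $\chi[H]=\beta(H)$ for $H\in\mathcal J_n$. The class $[h(F)]$ determines a tame complex $F$ up to isomorphism.*

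Thus the sheaf of a tame map, its Grothendieck class, its persistence diagram, and the Betti numbers of its glued interlevel sets determine each other. For $n\ge2$ the classification of indecomposables is wild. We claim neither a list of them nor bottleneck stability of $\beta$.

### 1.1 Equivalence of Sheaves and Persistence Modules

The categorification rests on an equivalence between three forms of level set persistence. For an injective resolution $I$ of $F$, define the *derived extended persistence* $\Phi F\in D(\mathbb L^n)$ by
$$\Phi F(E):=\operatorname{Hom}^\bullet(\mathbb F_E,I).$$
Let $\mathcal P_n\subset D(\mathbb L^n)$ be the full subcategory of objects of finite type whose cohomology functors are continuous.

**Theorem 1.4.** *The functors $\Phi\colon D^+_t(\mathbb R^n)\to\mathcal P_n$ and $h\colon D^+_t(\mathbb R^n)\to\mathcal J_n$ are equivalences of categories.*

In the plane, a much smaller index category suffices for classification. Let $\iota\colon\mathbb M\to D^+(\mathbb R)$ be the functor of [BF22, Section 2], whose non-zero values are the shifted interval sheaves. For $F\in D^+_t(\mathbb R^2)$ we define a three-parameter persistence module
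$$e(F)\colon(\mathbb L\times\mathbb M)^\circ\to\mathrm{Vect}_{\mathbb F},\qquad(E,u)\mapsto\operatorname{Hom}(\mathbb F_E\boxtimes\iota(u),F).$$
It is a restriction of the RISC of $F$. The interleaving distances $d$ in the next statement are defined in Section 5.

**Theorem 1.5.** *The functor $e$ is full and reflects isomorphisms. The composite of any two morphisms annihilated by $e$ is zero. Its essential image consists of the functors $\Psi$ such that all $\Psi(E,-)$ lie in $\mathcal J$, with a common bound on their supports, and all $\Psi(-,u)$ are continuous. Moreover,*
$$d(eF,eF')\le d(F,F')\le3\,d(eF,eF').$$

In particular, isomorphism classes of tame complexes on the plane correspond bijectively to isomorphism classes of these persistence modules.

### 1.2 Related Work

For $n=1$, Theorems 1.3 and 1.4 amount to results of [BF22], which build on the pyramid of [CdSM09] and on Happel's description of derived categories of Dynkin quivers. Mayer–Vietoris systems [BGO19] give another one-parameter comparison. In several parameters, [KS18] and [BP21] relate persistence modules to sheaves with microsupport in a cone, whereas Theorem 1.4 imposes no such condition. On a finite grid, the equivalence $\Phi$ is a tensor product of tilting equivalences, a construction studied in [Lad13].

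The general facts in the appendix are essentially known. Representability of finite-dimensional cohomological functors goes back to [Kra00, CKN01]. Recognizing an object from dimensions of Hom spaces goes back to Auslander [Aus82], with extensions in [CB94, Kra16]. What Theorem 1.2 adds is that spaces suffice as test objects, although a complex over $\mathbb F_p$ need not be realizable by a diagram of spaces. The gluing itself generalizes Segal's construction for covers [Seg68]. Our computation of $K_0$ adapts the resolutions of [BF22, Section 7].

The closest relative of Theorem 1.1 that we know concerns filtrated K-theory of C\*-algebras over finite spaces [MN12, BK11]. From Meyer and Nest we take the idea of forming the cone of a composite of two morphisms that the invariant annihilates. Obtaining such morphisms from deformations in a family is an idea of Oppermann [Opp09]. Our example has to work for all locally closed sets at once and over finite fields, which we achieve with an immersed Klein bottle.

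Theorem 1.5 extends to a continuum of indices the familiar fact that finite chains of morphisms in a derived category can be made strict; compare [Kel91].

### 1.3 Outline

In Section 2 we prove that $\Phi$ is an equivalence. In Section 3 we deduce Theorems 1.4 and 1.3. Section 4 proves Theorem 1.2 using stable homotopy theory. Section 5 treats the plane, and Section 6 constructs the maps of Theorem 1.1. The appendix contains the general facts on cohomological functors used throughout. For sheaf theory we refer to [KS90].

## 2 A Pyramid Theorem in Several Parameters

Let $P$ be the poset of boxes, and let $\rho$ restrict a sheaf to $P$. The left adjoint $a$ of $\rho$ sends $\mathbb F\langle U\rangle$ to $\mathbb F_U$ and has stalks $(aG)_x=\varinjlim_{U\ni x}G(U)$. Hence $a$ is exact and $a\rho\cong\mathrm{id}$. It follows that
$$R\rho\colon D^+(\mathbb R^n)\to D^+(P)$$
is fully faithful.

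**Lemma 2.1.** *An object $G\in D^+(P)$ lies in the essential image of $R\rho$ if and only if it has the following two properties.*

1. *If two boxes $U',U''$ intersect and differ in only one factor, then the total complex of $G(U'\cup U'')\to G(U')\oplus G(U'')\to G(U'\cap U'')$ is acyclic.*
2. *If $(U_i)$ is a sequence of boxes that increases in one factor and is constant in the others, then $G(\bigcup_iU_i)\to\operatorname{holim}_iG(U_i)$ is a quasi-isomorphism.*

*Proof.* Complexes of flabby sheaves have both properties, which proves necessity. Conversely, suppose $G$ has them, and let $G'$ be the cone of the unit $G\to R\rho\,aG$. Then $G'$ is bounded below, has both properties, and satisfies $aG'=0$.

Suppose $G'\ne0$. Let $k$ be minimal with $H^kG'\neq0$, and choose $0\ne s\in H^kG'(U)$. By minimality, the maps
$$H^kG'(U'\cup U'')\to H^kG'(U')\oplus H^kG'(U''),\qquad H^kG'\Big(\bigcup_iU_i\Big)\to\varprojlim_i H^kG'(U_i)$$
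are injective. Applying the second in each factor, we find a bounded box $V_0$ with $\overline{V_0}\subset U$ and $s|_{V_0}\ne0$. Applying the first repeatedly, we find boxes $V_0\supset V_1\supset\cdots$ with diameters tending to $0$ and $s|_{V_i}\ne0$.

Their closures share a point $x\in U$, and every neighbourhood of $x$ contains some $V_i$. So $s$ has a non-zero germ at $x$, contradicting $aG'=0$. ∎

Next we pass between $P$ and $\mathbb L^n$. For $n=1$, define a functor $\lambda$ from $P$ to finite complexes over $\mathbb L$ by
$$\lambda((a,b)):=\big(\mathbb F\langle(-\infty,b)\rangle\to\mathbb F\langle(-\infty,a]\rangle\big)\quad\text{in degrees }0,1,$$
omitting the second term if $a=-\infty$. Define a functor $\kappa$ from $\mathbb L$ to finite complexes over $P$ by $\kappa(E):=\mathbb F\langle E\rangle$ for open $E$, and
$$\kappa((-\infty,b]):=\big(\mathbb F\langle(b,\infty)\rangle\to\mathbb F\langle\mathbb R\rangle\big)\quad\text{in degrees }-1,0.$$
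Both are functorial on the level of chain maps. For general $n$ we take external tensor products.

There are natural quasi-isomorphisms
$$\mathbb F_U\to|\lambda(U)|,\qquad a\kappa(E)\to\mathbb F_E,\qquad\lambda\kappa(E)\to\mathbb F\langle E\rangle,\tag{2.1}$$
where $\lambda\kappa(E)$ denotes the total complex. It suffices to see this for $n=1$, where the first two can be checked on stalks. The third is the identity for open $E$. For $E=(-\infty,b]$, the complex $\lambda\kappa(E)$ is the split monomorphism $\mathbb F\langle\mathbb R\rangle\to\mathbb F\langle E\rangle\oplus\mathbb F\langle\mathbb R\rangle$, and we map it to its cokernel $\mathbb F\langle E\rangle$.

Put $\lambda^*G:=\operatorname{Hom}^\bullet(\lambda(-),G)$ and $\kappa^*G:=\operatorname{Hom}^\bullet(\kappa(-),G)$. These functors preserve quasi-isomorphisms, and (2.1) gives
$$\lambda^*\Phi\cong R\rho,\qquad\kappa^*R\rho\cong\Phi,\qquad\kappa^*\lambda^*\cong\mathrm{id}.\tag{2.2}$$

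**Proposition 2.2.** *The functor $\Phi\colon D^+_t(\mathbb R^n)\to\mathcal P_n$ is an equivalence.*

*Proof.* If $F$ is tame, then $\Phi F\cong\kappa^*R\rho F$ has finite type. For a sequence $(E_i)$ as in the definition of continuity, $\varinjlim_i\mathbb F_{E_i}$ equals $\mathbb F_{\sup E_i}$, or $0$ if the sequence is unbounded. Since $\varprojlim^1$ vanishes on finite-dimensional towers, the Milnor sequence shows that $\Phi F\in\mathcal P_n$.

By (2.2), the functor $\lambda^*$ is faithful and $\lambda^*\Phi$ is fully faithful. Hence $\Phi$ is fully faithful.

Now let $G\in\mathcal P_n$. For intersecting open intervals $I',I''$, the sequence
$$0\to\lambda(I'\cap I'')\to\lambda(I')\oplus\lambda(I'')\to\lambda(I'\cup I'')\to0$$
is split exact in each degree. So $\lambda^*G$ has property (1) of Lemma 2.1. It has property (2) because $G$ is continuous and homotopy limits commute with finite totalizations. Thus $\lambda^*G\cong R\rho F$ for some $F$, which is tame. Finally $G\cong\kappa^*\lambda^*G\cong\Phi F$. ∎

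## 3 Categorification of Persistence Diagrams

*Proof of Theorem 1.4.* For a finite complex $C$ and an injective resolution $I$ of $F$, we have $\operatorname{Hom}^\bullet(C,\Phi F)=\operatorname{Hom}^\bullet(|C|,I)$. So $h(F)$ is the restriction of $\operatorname{Hom}(-,\Phi F)$ to $\mathcal K_n$. The theorem follows from Propositions 2.2 and A.2, since the continuity conditions defining $\mathcal P_n$ and $\mathcal J_n$ correspond. ∎

By [BCB20, Theorem 1.1], a pfd functor on a small category is a direct sum of indecomposables with local endomorphism rings. The decomposition is unique by Azumaya's theorem. As $\mathcal J_n$ is closed under direct summands, $\beta$ is well defined and identifies the monoid of isomorphism classes of $\mathcal J_n$ with $\mathbb B_n$.

We also note that a direct sum of objects of $\mathcal J_n$ lies in $\mathcal J_n$ whenever it is pfd and bounded. Indeed, it is then also their product, and hence continuous.

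*Proof of Theorem 1.3.* We use the following statement from [BF22, Proposition E.1]. Suppose a fully faithful cohomological functor from a triangulated category to an abelian category takes projective values. Then the cokernels of morphisms in its essential image form an abelian subcategory, and this subcategory is the abelianization. By Theorem 1.4 and Lemma A.1, this applies to $h$ as a functor to the category of all pfd linear functors on $\mathcal K_n$.

Let $N$ be the cokernel of $hF_1\to hF_0$, and choose a distinguished triangle $F_2\to F_1\to F_0\to F_2[1]$. Then $N$ is a quotient of $hF_0$ and a subobject of $h(F_2[1])$. The objects of $\mathcal J_n$ are projective and injective by Lemma A.1, and they are closed under summands. So $\mathrm{pres}(\mathcal J_n)$ is Frobenius with projectives $\mathcal J_n$.

Call a projective resolution $P_\bullet$ *summable* if $\bigoplus_jP_j\in\mathcal J_n$. The resolution
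$$\cdots\to h(F_1[-1])\to h(F_0[-1])\to hF_2\to hF_1\to hF_0\to N\to0$$
is summable, because the $F_i$ are bounded below. For any summable resolution of $N$, let $P_{\rm ev}$ and $P_{\rm odd}$ be the sums of its even and odd terms, and put
$$\chi(N):=\beta(P_{\rm ev})-\beta(P_{\rm odd}).$$
If $P'_\bullet$ is another one, then the cone of a comparison map is split exact. Hence $P_{\rm ev}\oplus P'_{\rm odd}\cong P_{\rm odd}\oplus P'_{\rm ev}$, and $\chi(N)$ is well defined. It is additive on short exact sequences by the horseshoe lemma. So $\chi$ is a left inverse of the homomorphism
$$G(\mathbb B_n)\to K_0(\mathrm{pres}(\mathcal J_n)),\qquad\beta(H)\mapsto[H].$$

This homomorphism is also surjective. The differential $\delta\colon P_{\rm odd}\to P_{\rm ev}$ satisfies $\operatorname{coker}\delta\cong N\oplus\ker\delta$, so $[N]=[P_{\rm ev}]-[P_{\rm odd}]$.

Finally, $[hF]$ determines $\beta(hF)$, hence $hF$, hence $F$. ∎

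*Remark 3.1.* Without the continuity condition, the same proof applies to the objects of finite type in $D(Q)$ for any poset $Q$. For $Q=\mathbb R^n$ it computes the Grothendieck group of the abelianization for complexes of multiparameter persistence modules.

## 4 Betti Numbers of Glued Interlevel Sets

By Proposition A.3, a tame complex $F$ is determined by the numbers $\dim\operatorname{Hom}(C,R\rho F)$ for $C\in\mathcal K(P)$. We now express these numbers through Betti numbers of spaces when $F$ is a pushforward.

Let $\mathcal S$ be the homotopy category of $P^\circ$-diagrams of spectra. Likewise, $D(P)$ is the homotopy category of $P^\circ$-diagrams of modules over the Eilenberg–Mac Lane spectrum $H\mathbb F$. The forgetful functor $j^*\colon D(P)\to\mathcal S$ has a left adjoint $j_!=H\mathbb F\wedge-$ and a right adjoint $j_*=\operatorname{Map}(H\mathbb F,-)$.

Let $\mathbb S\langle V\rangle$ be the diagram that is the sphere spectrum on boxes contained in $V$ and zero elsewhere. *Attaching a cell* means taking the cone of a morphism from a shift of some $\mathbb S\langle V\rangle$. An object of $\mathcal S$ is *finite* if it arises from $0$ by attaching finitely many cells. Finite objects form a triangulated subcategory.

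For a spectrum or an $H\mathbb F$-module $M$, write $M^f$ for the diagram $V\mapsto\operatorname{Map}(\Sigma^\infty_+f^{-1}(V),M)$. Then $G_f:=(H\mathbb F)^f$ is the diagram of singular cochains. On a locally contractible space, the presheaf of singular cochains is quasi-isomorphic, as a presheaf, to a flabby resolution of the constant sheaf [Sel16]. Therefore
$$G_f\cong R\rho\,Rf_*\mathbb F_X.\tag{4.1}$$

A labelled complex $K$ defines a diagram of spaces $K(V):=\{\sigma\mid V\subseteq U_\sigma\}$, with one free cell for each simplex. The space $X_K$ is its homotopy coend with $V\mapsto f^{-1}(V)$. Hence
$$H^k(X_K;\mathbb F)\cong\operatorname{Hom}_{\mathcal S}(\Sigma^\infty_+K,j^*G_f[k]).\tag{4.2}$$

**Lemma 4.1.** *For every finite $A\in\mathcal S$ there are a labelled complex $K$ and an integer $m$ such that, for all tame $f$ and all $k$,*
$$\dim\operatorname{Hom}_{\mathcal S}(A,j^*G_f[k])=\dim H^{k+m}(X_K;\mathbb F)-\dim H^{k+m}(X;\mathbb F).$$

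*Proof.* We show that $A[m]$ is, for some $m$, the reduced suspension spectrum of a labelled complex $K$ with a base vertex labelled $\mathbb R^n$. This vertex contributes a copy of $X$ that is a retract of $X_K$, so the formula then follows from (4.2).

We argue by induction on the number of cells, starting with a single vertex. We may increase $m$ by suspending $K$. Here the two poles get the label $\mathbb R^n$, and the join of $\sigma$ with a pole gets the label $U_\sigma$.

The attaching map of a new cell is a stable homotopy class of some $K(V)$. After enough suspensions, it is represented by a simplicial map from a triangulated sphere to $K(V)$. Adjoin a simplicial mapping cone of this map to $K$, and label all new simplices by $V$. The result is a labelled complex that realizes the attachment. ∎

For $\mathbb F=\mathbb F_p$, let $a_d$ be the dimension of the degree $d$ part of the Steenrod algebra. For $\mathbb F=\mathbb Q$, let $a_0=1$ and $a_d=0$ for $d>0$. In both cases all $a_d$ are finite and $a_0=1$.

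**Lemma 4.2.** *Let $\mathbb F$ be a prime field, let $C\in\mathcal K(P)$, and let $k\in\mathbb Z$. There is a finite $A\in\mathcal S$ such that, for all tame $f$,*
$$\dim\operatorname{Hom}_{\mathcal S}(A,j^*G_f[k])=\sum_{d\ge0}a_d\dim\operatorname{Hom}(C,G_f[k-d]).\tag{4.3}$$

*Proof.* First let $\mathbb F=\mathbb Q$. We build a finite $A$ with $j_!A\cong C$ one cell at a time. If $A'$ has been built, the next attaching map of $C$ is an element of some $\pi_i(A'(V))\otimes\mathbb Q$. A non-zero multiple of it lifts to $\pi_i(A'(V))$, and rescaling does not change the cone. Now (4.3) follows by adjunction.

Next let $\mathbb F=\mathbb F_p$. The homotopy groups of the $H\mathbb F$-module $\operatorname{Map}(H\mathbb F,H\mathbb F)$ form the Steenrod algebra. As $\mathbb F$ is a field, this module is equivalent to $\prod_dH\mathbb F[-d]^{a_d}$. The right adjoint $j_*$ commutes with $M\mapsto M^f$, so
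$$j_*j^*G_f\cong\operatorname{Map}(H\mathbb F,H\mathbb F)^f\cong\prod_dG_f[-d]^{a_d}.$$
This step uses that $G_f$ comes from a diagram of spaces. By adjunction, (4.3) holds with $j^*C$ in place of $A$.

It remains to approximate $j^*C$. Call $B\in\mathcal S$ *almost finite* if, for every $N$, it receives a morphism from a finite object whose cone is pointwise $N$-connected. The spectrum $H\mathbb F_p$ has a CW structure with finite skeleta, so each $j^*\mathbb F\langle V\rangle$ is almost finite.

Almost finite objects are closed under shifts and cones. Indeed, given $B\to B'$ and an approximation $A\to B$, choose an approximation $A'\to B'$ whose connectivity also exceeds the dimensions of the cells of $A$. Then $A\to B'$ lifts to $A'$, and the cone of the lift approximates the cone of $B\to B'$.

Hence $j^*C$ is almost finite. The homotopy groups of $j^*G_f[k]$ vanish above degree $k$. So an approximation $A\to j^*C$ with $N>k$ induces an isomorphism on $\operatorname{Hom}_{\mathcal S}(-,j^*G_f[k])$ for every $f$. ∎

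*Proof of Theorem 1.2.* Isomorphic pushforwards give equal Betti numbers by (4.1) and (4.2).

Conversely, suppose the Betti numbers agree. This includes those of $X$ and $Y$, which are glued interlevel sets for a single vertex. Assume first that $\mathbb F$ is prime. By Lemmas 4.1 and 4.2, the right side of (4.3) is the same for $f$ and $g$, for all $C$ and $k$. For fixed $C$, both $\operatorname{Hom}(C,G_f[k])$ and $\operatorname{Hom}(C,G_g[k])$ vanish when $k\ll0$. Since $a_0=1$, induction on $k$ shows that they have the same dimension for all $k$. Proposition A.3 gives $G_f\cong G_g$.

For general $\mathbb F$, the Betti numbers are those over the prime field, and by tameness $G_f$ and $G_g$ arise from the prime field by extension of scalars. So again $G_f\cong G_g$. As $R\rho$ is fully faithful, (4.1) gives $Rf_*\mathbb F_X\cong Rg_*\mathbb F_Y$. ∎

## 5 Tame Complexes on the Plane

Let $\mathcal E\subset\mathcal K_2$ be the full subcategory of complexes $\mathbb F\langle E\rangle\boxtimes S$ with $E\in\mathbb L$ and $S\in\mathcal K_1$. For $G\in D(\mathbb L^2)$ we have
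$$\operatorname{Hom}(\mathbb F\langle E\rangle\boxtimes S,G)=\operatorname{Hom}(S,G(E,-)).$$
In particular, an *$\mathcal E$-module*, meaning a linear functor $\mathcal E^\circ\to\mathrm{Vect}_{\mathbb F}$, is the same as an $\mathbb L^\circ$-diagram of linear functors on $\mathcal K_1$.

For tame $F$, let $F^E\in D^+_t(\mathbb R)$ be the value at $F$ of the right adjoint of $\mathbb F_E\boxtimes-$. The restriction of $h(F)$ to $\mathcal E$ is the diagram $E\mapsto h(F^E)$, while $e(F)(E,-)$ is the RISC of $F^E$. These correspond under the equivalences $\mathcal J_1\simeq D^+_t(\mathbb R)\simeq\mathcal J$. We may therefore identify $D^+_t(\mathbb R^2)$ with $\mathcal P_2$, and $e$ with the functor
$$G\mapsto\operatorname{Hom}(-,G)|_{\mathcal E}.$$
This functor is defined on all of $D(\mathbb L^2)$. It is cohomological, preserves direct sums, and reflects isomorphisms.

**Lemma 5.1.** *Every $C\in\mathcal K_2$ fits into a distinguished triangle $R_1\to R_0\to C\to R_1[1]$, where $R_0,R_1$ are finite sums of objects of $\mathcal E$ and $0\to eR_1\to eR_0\to eC\to0$ is exact. Consequently, $\operatorname{Hom}(C,G)\to\operatorname{Nat}(eC,eG)$ is surjective for all $G$.*

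*Proof.* Let $E_1\prec\dots\prec E_m$ be the first coordinates of the free summands of $C$, and put $C_i:=C(E_i,-)$. Consider
$$0\to\bigoplus_{i<m}\mathbb F\langle E_i\rangle\boxtimes C_{i+1}\to\bigoplus_{i\le m}\mathbb F\langle E_i\rangle\boxtimes C_i\to C\to0.$$
The first map is the difference of the maps induced by $\mathbb F\langle E_i\rangle\to\mathbb F\langle E_{i+1}\rangle$ and by $C_{i+1}\to C_i$.

Fix the first variable at $E$. If $E\succ E_m$, all terms vanish. Otherwise let $l$ be minimal with $E\preceq E_l$. The sequence becomes the telescope
$$0\to\bigoplus_{i>l}C_i\to\bigoplus_{i\ge l}C_i\to C_l\to0,$$
which is a split exact sequence of complexes. This proves the first assertion.

By the Yoneda lemma, $\operatorname{Nat}(eC,eG)$ is then the kernel of $\operatorname{Hom}(R_0,G)\to\operatorname{Hom}(R_1,G)$. This kernel is the image of $\operatorname{Hom}(C,G)$. ∎

**Proposition 5.2.** *The functor $e$ is full on $\mathcal P_2$, and the composite of two morphisms of $\mathcal P_2$ annihilated by $e$ is zero.*

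*Proof.* Let $G,G'\in\mathcal P_2$ and $\eta\colon eG\to eG'$. By Proposition A.2 and fact (F1) of the appendix,
$$\operatorname{Hom}(G,G')=\varprojlim_{x\colon C\to G}\operatorname{Hom}(C,G'),$$
where $C$ ranges over $\mathcal K_2$ and the limit is cofiltered. For each $x$, the morphisms $y\colon C\to G'$ with $e(y)=\eta\circ e(x)$ form a finite-dimensional affine space. It is non-empty by Lemma 5.1. These spaces form a subsystem, so by (F2) there is $\varphi\colon G\to G'$ with $e(\varphi x)=\eta\circ e(x)$ for all $x$. Taking $C\in\mathcal E$ gives $e(\varphi)=\eta$.

Now let $\varphi\colon G\to G'$ and $\psi\colon G'\to G''$ be annihilated by $e$. For any $x\colon C\to G$, the morphism $\varphi x$ vanishes on $R_0$ and so factors through $R_1[1]$. Hence $\psi\varphi x=0$. By Proposition A.2, $\psi\varphi=0$. ∎

**Proposition 5.3.** *Every $\mathbb L^\circ$-diagram $\Psi$ in $\mathcal J_1$ is isomorphic to $eG$ for some $G\in D(\mathbb L^2)$.*

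*Proof.* We first show that the $\mathcal E$-module $\Psi$ has injective dimension at most $1$. Let $N$ be its pointwise dual. For a finite chain $\Gamma=\{E_1\prec\dots\prec E_m\}$, set $N_\Gamma(E):=N(E_i)$, where $i$ is maximal with $E_i\preceq E$. If there is no such $i$, set $N_\Gamma(E):=0$. Then $N$ is the filtered colimit of the $N_\Gamma$.

Let $Y_i$ be the covariant free functor on $\mathbb L$ generated at $E_i$. As in Lemma 5.1, there is an exact sequence
$$0\to\bigoplus_{i<m}Y_{i+1}\otimes N(E_i)\to\bigoplus_{i\le m}Y_i\otimes N(E_i)\to N_\Gamma\to0.$$
Its first two terms are flat by (F1). So $\operatorname{Tor}_2(-,N)=0$, and therefore $\operatorname{Ext}^2(-,\Psi)\cong\operatorname{Tor}_2(-,N)^*=0$.

Choose an injective resolution $0\to\Psi\to I^0\to I^1\to0$. The functors $\operatorname{Nat}(e(-),I^i)$ are cohomological and turn sums into products. By Brown representability they are represented by objects $G^i$, and $eG^i\cong I^i$ by the Yoneda lemma. The epimorphism $I^0\to I^1$ is then induced by a morphism $G^0\to G^1$. Its fibre $G$ satisfies $eG\cong\Psi$. ∎

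We now define the distances. For $\varepsilon\ge0$, let $E\mapsto E^\varepsilon$ be the automorphism of $\mathbb L$ that fixes $\mathbb R$ and is given by
$$(-\infty,a)\mapsto(-\infty,a+\varepsilon),\qquad(-\infty,b]\mapsto(-\infty,b-\varepsilon].$$
Precomposing with it in each coordinate gives a shift $G\mapsto G^\varepsilon$ of $\mathcal P_n$, with natural morphisms $t_\varepsilon\colon G^\varepsilon\to G$. By the definition of $\lambda$, the corresponding shift of sheaves satisfies
$$R\Gamma(U;F^\varepsilon)\cong R\Gamma(U+[-\varepsilon,\varepsilon]^n;F).$$
This is the smoothing that underlies the convolution distance of [KS18] for the maximum norm.

The automorphism also acts on $\mathcal E$, and hence on $\mathcal E$-modules. The functor $e$ commutes with the shifts and with the morphisms $t_\varepsilon$. In either category, an *$\varepsilon$-interleaving* is a pair $\varphi\colon G^\varepsilon\to G'$, $\psi\colon G'^\varepsilon\to G$ with $\psi\varphi^\varepsilon=t_{2\varepsilon}$ and $\varphi\psi^\varepsilon=t_{2\varepsilon}$. We let $d$ be the infimum of all $\varepsilon$ for which one exists.

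*Proof of Theorem 1.5.* The assertions on morphisms have been proved. For tame $F$, the functor $e(F)$ has the stated properties, with continuity following from the Milnor sequence as in Proposition 2.2. Conversely, if $\Psi$ has these properties, then the object $G$ of Proposition 5.3 lies in $\mathcal P_2$, because
$$H^kG(E,E')=\Psi(E)(\mathbb F\langle E'\rangle[-k]).$$

The first inequality follows from functoriality. For the second, use fullness to lift an $\varepsilon$-interleaving of $eG$ and $eG'$ to morphisms $\varphi,\psi$. We omit shifts from the notation and write $t=t_{2\varepsilon}$, which commutes with all morphisms by naturality. Proposition 5.2 gives
$$(t-\psi\varphi)^2=0,\qquad(t-\varphi\psi)^2=0.$$
Set $\varphi':=t\varphi$ and $\psi':=2t\psi-\psi\varphi\psi$. Then
$$\psi'\varphi'=t\big(t^2-(t-\psi\varphi)^2\big)=t^3,$$
and likewise $\varphi'\psi'=t^3$. So $(\varphi',\psi')$ is a $3\varepsilon$-interleaving. ∎

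## 6 Maps with the Same Relative Cohomology

Let $n\ge3$. On the torus $T=\mathbb R^2/\mathbb Z^2$, consider the free involution $\tau(x,y)=(x+\frac12,-y)$. It acts on $H_1(T;\mathbb Z)=\mathbb Z^2$ by $(p,q)\mapsto(p,-q)$. The quotient is the Klein bottle, which has a piecewise linear immersion into $\mathbb R^3$. We obtain a locally injective piecewise linear map
$$u\colon T\to T/\tau\to\mathbb R^3\subseteq\mathbb R^n.$$
All preimages under $u$ are $\tau$-invariant.

**Lemma 6.1.** *The functor $u_*$ is exact, and it is faithful on derived categories.*

*Proof.* The map $u$ is proper with finite fibres, so $u_*$ is exact. Proper base change gives $u^{-1}u_*\cong p_{1*}p_2^{-1}$, where $p_1,p_2$ are the projections of $T\times_{\mathbb R^n}T$. Since $u$ is locally injective, the diagonal is open and closed in this space. So the identity is a direct summand of the functor $u^{-1}u_*$. ∎

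Choose $m\in\{2,3\}$ invertible in $\mathbb F$. Let $c\colon T'\to T$ be the $m$-fold cover given by $(p,q)\mapsto p+q\bmod m$, and write
$$c_*\mathbb F_{T'}=\mathbb F_T\oplus L.$$
The local system $L$ corresponds to the augmentation ideal of $\mathbb F[\mathbb Z/m]$. It is self-dual, and neither $(1,0)$ nor $(0,1)$ fixes a non-zero vector.

**Lemma 6.2.** *Let $W_0$ be a component of a $\tau$-invariant open set $W\subseteq T$. If $L$ has a non-zero section over $W_0$, then every $\xi\in H^1(T;\mathbb F)$ restricts to zero on $W_0$.*

*Proof.* Let $\Lambda\subseteq\mathbb Z^2$ be the image of $H_1(W_0;\mathbb Z)$. We show that $\Lambda=0$. The section implies that $\Lambda$ contains neither $(1,0)$ nor $(0,1)$.

The group $\Lambda$ is generated by classes of simple closed polygonal curves, and these classes are zero or primitive. So if $\Lambda\ne0$, there is a closed curve $\gamma\subset W_0$ of class $(p,q)$ with $pq\ne0$. The curves $\gamma$ and $\tau\gamma\subset W$ have intersection number $\pm2pq$. Hence they meet, and $\tau\gamma\subset W_0$. Thus $\Lambda$ has finite index $r$ in $\mathbb Z^2$.

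The preimage of $W_0$ in the torus $\mathbb R^2/\Lambda$ consists of $r$ disjoint copies of $W_0$. Each copy carries all of $H_1(\mathbb R^2/\Lambda;\mathbb Z)=\Lambda$. As the intersection form is non-zero, this forces $r=1$. But then $(1,0)\in\Lambda$, a contradiction. ∎

**Lemma 6.3.** *If $Z\subseteq T$ is locally closed and $\tau$-invariant, then every $\xi\in H^1(T;\mathbb F)$ acts by zero on $\operatorname{Ext}^\bullet(\mathbb F_Z,L)$.*

*Proof.* Poincaré–Verdier duality gives $\operatorname{Ext}^k(\mathbb F_Z,L)\cong H_c^{2-k}(Z;L)^*$, compatibly with the action of $\xi$ up to sign. So only the degrees $0,1,2$ occur. It suffices to show that $\xi$ annihilates $\operatorname{Ext}^0(\mathbb F_Z,L)$ and $H^0_c(Z;L)$.

The set $W:=T\setminus(\overline Z\setminus Z)$ is open and $\tau$-invariant, and $Z$ is closed in it. The local cohomology $\operatorname{Ext}^\bullet(\mathbb F_Z,L)=H^\bullet_Z(W;L)$ is a product over the components of $W$. An element $s$ of degree $0$ is a section of $L$ over $W$. On each component, either $s$ or $\xi$ vanishes by Lemma 6.2. Hence $\xi s=0$.

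Now let $s\in H^0_c(Z;L)$. Its support $Z'$ is compact. It is also open in $Z$, as $L$ is locally constant. So $Z'':=Z'\cup\tau Z'$ is compact and open in $Z$, and $H^\bullet(Z'';L)$ is a direct summand of $H_c^\bullet(Z;L)$ containing $s$.

By compactness, $s|_{Z''}$ extends to a section $\tilde s$ over an open neighbourhood of $Z''$ in $T$, which we may take to be $\tau$-invariant. Lemma 6.2 gives $\xi\tilde s=0$ on every component of this neighbourhood. Restricting to $Z''$ gives $\xi s=0$. ∎

Let $\pi\colon N\to T$ be the oriented circle bundle with Euler number $1$. Its Euler class is a product $\theta=\xi_2\xi_1$ of two classes of degree $1$. Put
$$A:=R\pi_*\mathbb F_N,\qquad S:=\mathbb F_T\oplus\mathbb F_T[-1].$$
Tensoring the Gysin triangle with $L$ gives the distinguished triangle
$$L\to L\otimes A\to L[-1]\xrightarrow{\ \theta\ }L[1].\tag{6.1}$$
For $M\in D^+(T)$, let $r(M)$ be the restriction of $\operatorname{Hom}(-,u_*M)$ to the full subcategory of all $\mathbb F_Z[-k]$ with $Z\subseteq\mathbb R^n$ locally closed.

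**Proposition 6.4.** *We have $r(L\otimes A)\cong r(L\otimes S)$, but $u_*(L\otimes A)\not\cong u_*(L\otimes S)$.*

*Proof.* By adjunction, $\operatorname{Hom}(\mathbb F_Z[-k],u_*L)=\operatorname{Ext}^k(\mathbb F_{u^{-1}(Z)},L)$. So by Lemma 6.3, the functor $r$ annihilates all shifts of $\xi_1,\xi_2\colon L\to L[1]$.

Complete $\xi_1$ to a distinguished triangle, and complete the right-hand square below to a morphism of triangles:
$$\begin{array}{ccccccc}
L[-1]&\to&B&\to&L[-1]&\xrightarrow{\xi_1}&L\\
\downarrow{\scriptstyle\xi_2[-1]}&&\downarrow{\scriptstyle w}&&\|&&\downarrow{\scriptstyle\xi_2}\\
L&\to&L\otimes A&\to&L[-1]&\xrightarrow{\ \theta\ }&L[1].
\end{array}$$
After applying $r$, the first three terms of each row form a short exact sequence, and the left vertical map is zero. So $r(w)$ factors through the quotient $r(L[-1])$ of $r(B)$. The resulting map is a section of the lower sequence. Hence
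$$r(L\otimes A)\cong r(L)\oplus r(L[-1])=r(L\otimes S).$$

Since $u_*$ is exact, it sends (6.1) to the truncation triangle of $u_*(L\otimes A)$. If this complex were the sum of its shifted cohomology sheaves, the connecting morphism $u_*\theta$ would vanish. By Lemma 6.1, the class $\theta\otimes\mathrm{id}_L\in H^2(T;\mathcal End(L))$ would then vanish. But $\mathbb F_T\cdot\mathrm{id}_L$ is a direct summand of $\mathcal End(L)$ by Maschke's theorem, and $\theta\ne0$. ∎

*Proof of Theorem 1.1.* For $n=1$, completeness is [BF22, Theorem 1.5]. For $n=2$, an isomorphism of RISC restricts to an isomorphism $eF\cong eF'$. By Theorem 1.5 it lifts to a morphism $F\to F'$, which is an isomorphism.

For $n\ge3$, consider the closed $3$-manifolds
$$X:=(T'\times S^1)\sqcup N,\qquad Y:=(T'\times_TN)\sqcup(T\times S^1).$$
Let $f$ and $g$ be their projections to $T$ followed by $u$. The preimage of a box under $u$ has the homotopy type of a finite complex, and the projections are fibre bundles with compact manifolds as fibres. So $f$ and $g$ are tame. The projection formula gives
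$$Rf_*\mathbb F_X\cong u_*(S\oplus A)\oplus u_*(L\otimes S),\qquad Rg_*\mathbb F_Y\cong u_*(S\oplus A)\oplus u_*(L\otimes A).$$
Assertion (1) follows from Proposition 6.4. By Theorem 1.3, common summands of tame complexes can be cancelled. So assertion (2) follows from Proposition 6.4 as well. ∎

## A General Facts on Cohomological Functors

Let $Q$ be a poset. For $G\in D(Q)$, write $hG$ for the restriction of $\operatorname{Hom}(-,G)$ to $\mathcal K(Q)$. The functor $h$ is cohomological, preserves direct sums, and reflects isomorphisms. We use three standard facts.

- **(F1)** A cohomological functor of either variance on a small triangulated category is a filtered colimit of representable functors, indexed by its elements. In particular it is flat [Kra00, Section 2].
- **(F2)** A cofiltered limit of non-empty finite-dimensional affine spaces is non-empty. Consequently, in a cofiltered system of finite-dimensional vector spaces, the image of the limit in any term is the image of a single transition map.
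- **(F3)** *Brown representability* [Nee96, Theorem 3.1]. On a compactly generated triangulated category, such as $D(Q)$, every contravariant cohomological functor that turns sums into products is representable.

**Lemma A.1.** *A pfd cohomological functor $H\colon\mathcal K(Q)^\circ\to\mathrm{Vect}_{\mathbb F}$ is injective among all linear functors, and projective among pfd linear functors.*

*Proof.* Both $H$ and its pointwise dual $H^*$ are flat by (F1). We have $\operatorname{Nat}(N,H)\cong(N\otimes_{\mathcal K(Q)}H^*)^*$ for every $N$, and $\operatorname{Nat}(H,N)\cong(H\otimes_{\mathcal K(Q)}N^*)^*$ for pfd $N$. Both expressions are exact in $N$. ∎

**Proposition A.2.** *The functor $h$ is an equivalence from the objects of finite type in $D(Q)$ to the pfd, bounded, cohomological functors on $\mathcal K(Q)$.*

*Proof.* If $G$ has finite type, then $hG$ is bounded. It is pfd by induction on the number of free summands of a finite complex.

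Conversely, let $H$ be pfd, bounded, and cohomological. By Lemma A.1 and (F3), the functor $\operatorname{Nat}(h(-),H)$ is represented by an object $G$. So there is $\eta\colon hG\to H$ such that
$$\operatorname{Hom}(G',G)\to\operatorname{Nat}(hG',H),\qquad\varphi\mapsto\eta\circ h\varphi,$$
is bijective for all $G'$. Taking $G'\in\mathcal K(Q)$ shows that $\eta$ is an isomorphism. In particular $G$ has finite type, and $h$ is bijective on morphisms into $G$.

If $hG'\cong H$, then the corresponding morphism $G'\to G$ is an isomorphism, since $h$ reflects isomorphisms. Hence every object of finite type arises by this construction, and $h$ is fully faithful on these objects. ∎

**Proposition A.3.** *Let $G,G'\in D(Q)$ have finite type. If $\dim\operatorname{Hom}(C,G)=\dim\operatorname{Hom}(C,G')$ for all $C\in\mathcal K(Q)$, then $G\cong G'$.*

*Proof.* Put $H=hG$, $H'=hG'$, and $W=H\oplus H'$. A morphism $\varphi$ of $\mathcal K(Q)$ and its cone give long exact sequences for $H$ and $H'$. By boundedness, their terms vanish sufficiently far to the left. The dimensions of the terms therefore determine all ranks, so
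$$\operatorname{rank}H(\varphi)=\operatorname{rank}H'(\varphi).\tag{A.1}$$

Decompose $H$ and $H'$ into indecomposables by [BCB20, Theorem 1.1], and let $B$ be one of the summands. For $x\in B(C)$, write $\operatorname{Nat}(B,W)x\subseteq W(C)$ for the space of images of $x$. Choose $C$ and $x\ne0$ so that this space has minimal dimension.

We claim that $\eta(x)=0$ for every $\eta\colon B\to B'$, where $B'\not\cong B$ is an indecomposable summand of $W$. Since $B$ is injective, $\eta$ is not a monomorphism. Any two non-zero subfunctors of an indecomposable injective have non-zero intersection. So there is $\psi\colon C'\to C$ such that $z:=B(\psi)x$ is non-zero and $\eta(z)=0$. The map $W(\psi)$ sends $\operatorname{Nat}(B,W)x$ onto $\operatorname{Nat}(B,W)z$, and it does so injectively by minimality. It sends $\eta(x)$ to $\eta(z)=0$, which proves the claim.

Let $b$ and $b'$ be the multiplicities of $B$ in $H$ and $H'$, and put $s:=\dim\operatorname{End}(B)x>0$. The claim gives
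$$\dim\operatorname{Nat}(B,H)x=bs,\qquad\dim\operatorname{Nat}(B,H')x=b's.$$
By (F1), $\operatorname{Nat}(B,W)$ is the cofiltered limit of the spaces $W(C'')$, indexed by the elements $x''\in B(C'')$. By (F2), there is $\varphi\colon C\to C''$ with $\operatorname{im}W(\varphi)=\operatorname{Nat}(B,W)x$. Thus $H(\varphi)$ has rank $bs$ and $H'(\varphi)$ has rank $b's$, and (A.1) gives $b=b'$.

As $B$ was arbitrary, $H\cong H'$. Proposition A.2 gives $G\cong G'$. ∎
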